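\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Sharp Erd\H{o}s--Szekeres exponents for sets of polynomial spread\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $n^{o(1)}$, how many points in convex position must occur among $n$ points in general position in $\RR^d$ whose spread (the ratio of the largest distance to the smallest) is at most $n^\gamma$. If $1/(j+1)\leq\gamma\leq 1/j$, then the exponent is the smaller of $1-\frac{2j}{j+1}\gamma$ and $\frac{j+1}{j+2}(1-\gamma)$, in every dimension $d>1/\gamma$. This gives the exponent in a problem of Anti\'c, Balko, Furukawa, Gli\v{s}i\'c, and Valtr for all $d$ and $\gamma$. It also shows that the exponent in Valtr's planar upper bound from 1992 is optimal.

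Earlier lower bounds select the points that lie near a random sphere. We use a random convex surface whose curvature is adapted to the point set at many scales. The curvature separates all but the closest pairs of points, and the surface keeps enough randomness that the close pairs can be counted by averaging over its slope.
\end{abstract}

\section{Introduction}
A finite set in $\RR^d$ is in \emph{convex position} if each of its points is a vertex of its convex hull. It is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. Write $\kappa(P)$ for the largest size of a subset of $P$ in convex position. The Erd\H{o}s--Szekeres theorem \cite{ES1,ES2} describes how small this quantity can be in the plane:

\begin{thm}[Erd\H{o}s--Szekeres]
The minimum of $\kappa(P)$, taken over all sets $P\subset\RR^2$ of $n$ points in general position, is $\Theta(\log n)$.
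\end{thm}

In higher dimensions the minimum is still at most a power of $\log n$ \cite{KV}. Alon, Katchalski, and Pulleyblank \cite{AKP} discovered that much more is true if the distances between the points do not vary too much.

\begin{defn}
The \emph{spread} of a finite set is the ratio of the largest to the smallest distance between two of its points. We define $c_d(n,\Phi)$ to be the minimum of $\kappa(P)$ over all sets $P\subset\RR^d$ of $n$ points in general position with spread at most $\Phi$.
\end{defn}

A set of $n$ points in $\RR^d$ has spread $\Omega(n^{1/d})$, and at this extreme the problem is solved. The following result is due to Valtr \cite{Va} for $d=2$, and to Bukh and Dong \cite[Theorems 1 and 2]{BD} in general. Dumitrescu and T\'oth \cite{DT} treated $d=3$ independently.

\begin{thm}[Valtr, Bukh--Dong]\label{denseThm}
For each $d\geq 2$, we have $c_d(n,2n^{1/d})=\Theta\big(n^{(d-1)/(d+1)}\big)$.
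\end{thm}

At the other extreme, sets of spread $O(n)$ can already have polylogarithmic $\kappa$. This leaves spread $n^\gamma$ with $1/d<\gamma<1$. In the plane, Valtr \cite{Va} proved the lower bound $\Omega(n^{1-4\gamma/3})$ and the upper bound $O(n^{2(1-\gamma)/3})$. In $\RR^3$, Dumitrescu and T\'oth \cite{DT} proved the lower bound $\Omega(n^{1-3\gamma/2})$. Recently, Anti\'c, Balko, Furukawa, Gli\v{s}i\'c, and Valtr \cite{ABFGV} proved the bounds $\Omega(n^{1-2d\gamma/(d+1)})$ and $O(n^{1-\gamma})$ in every dimension. They also obtained a lower bound with a small positive exponent for every $\gamma<1$. These estimates do not match for any $\gamma\in(1/d,1)$, and \cite[Problem 13]{ABFGV} asks for the correct order of growth for all $d$ and $\gamma$. We answer this question up to a factor $n^{o(1)}$.

\begin{thm}\label{mainThm}
Let $d\geq 2$ and $1/d<\gamma<1$, and let $j$ be the integer with $1/(j+1)<\gamma\leq 1/j$. Then
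\begin{equation}\label{mainFormula}
c_d(n,n^\gamma)=n^{f(\gamma)+o(1)},\qquad f(\gamma)=\min\Big(1-\frac{2j}{j+1}\gamma,\ \ \frac{j+1}{j+2}(1-\gamma)\Big).
\end{equation}
\end{thm}

The function $f$ is continuous, so the same formula holds for spread $Cn^\gamma$ with any fixed $C>0$. It does not depend on $d$, and it is neither convex nor concave. For example, on the range that is relevant to $\RR^4$ it has five linear pieces:
\[
\begin{array}{c|ccccc}
\gamma & (\frac14,\frac27] & [\frac27,\frac13] & [\frac13,\frac37] & [\frac37,\frac12] & [\frac12,1)\\[3pt] \hline
\rule{0pt}{13pt} f(\gamma) & \frac45(1-\gamma) & 1-\frac32\gamma & \frac34(1-\gamma) & 1-\frac43\gamma & \frac23(1-\gamma)
\end{array}
\]

The upper bound in Theorem \ref{mainThm} comes from two constructions, which are given in Section \ref{examplesSec}. The lower bound is the case $\Phi=n^\gamma$ of the next theorem, which does not require general position. We call a set \emph{$1$-separated} if its points have pairwise distances at least $1$.

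\begin{thm}\label{lowerThm}
Let $1\leq j\leq d-1$ and $\eps>0$. Let $P\subset\RR^d$ be a $1$-separated set in a ball of radius $\Phi\geq1$, and let $M=|P|/\Phi$. Then
\begin{equation}\label{lowerBd}
\kappa(P)\gtrsim\Phi^{-\eps}\min\Big(M^{\frac{j+1}{j+2}},\ M\Phi^{-\frac{j-1}{j+1}}\Big),
\end{equation}
with a constant that depends only on $d$ and $\eps$.
\end{thm}

The case $j=1$ has a particularly simple form, and it matches the exponent in Valtr's construction.

\begin{cor}
Every set $P\subset\RR^d$ of $n$ points with spread $\Phi$ satisfies $\kappa(P)\gtrsim\Phi^{-\eps}(n/\Phi)^{2/3}$.
\end{cor}

As in \cite{ABFGV,BD,Va}, we take the points that lie in a thin shell around a random convex surface, and we bound the number of pairs that fall in a common cap of the shell. In those papers the surface is a sphere. If $P$ is sparse or clustered, then most of the sphere's curvature is spent where there are no points. We instead put the curvature where the points are, which makes the caps smaller. The difficulty is that the shape of a cap now depends on its normal direction, so the caps might line up with the points of $P$. To prevent this, we choose the shapes using only coarse information about the normal direction. Most of the work goes into showing that coarse information is enough.

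\subsection{Applications to grids and partitions}
\paragraph{Subsets of the integer grid.} Let $2\leq i\leq d$, and let $P$ be any set of $N^i$ points of $\{1,\ldots,N\}^d$. Theorem \ref{lowerThm} with $j=i-1$ shows that $P$ contains $N^{i(i-1)/(i+1)-o(1)}$ points in convex position. By a theorem of Andrews \cite{An}, an $i$-dimensional coordinate subgrid contains only $O(N^{i(i-1)/(i+1)})$ such points. Thus coordinate subgrids minimize $\kappa$ among subsets of the same size, up to a factor $N^{o(1)}$.

\paragraph{Partitions into sets in convex position.} Let $P\subset\RR^d$ have $n$ points and spread at most $n^\gamma$, with $1/d<\gamma<1$. By \eqref{lowerBd}, each $P'\subset P$ satisfies $\kappa(P')\geq n^{f(\gamma)-1-o(1)}|P'|$. Removing subsets greedily, we obtain a partition of $P$ into $n^{1-f(\gamma)+o(1)}$ sets in convex position. By Theorem \ref{mainThm}, this exponent cannot be lowered.

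\section{Cutting a measure into cells in convex position}
The following lemma distributes curvature at a single scale. Its proof applies the greedy selection used for economic cap coverings (see B\'ar\'any and Larman \cite{BL}) to a convex function with prescribed Monge--Amp\`ere measure. In this section, implicit constants depend only on $m$. Boxes are rectangular, but need not be parallel to the axes.

\begin{lem}\label{cellLem}
Let $\sigma>0$ be sufficiently small, and let $\mu$ be a finitely supported probability measure on $[-1,1]^m$. Then the support of $\mu$ can be partitioned into cells $Z_i$, which are colored with $\lesssim\log(1/\sigma)$ colors, so that there are boxes $C_i\supset Z_i$ and affine functions $b_i$ with the following properties.
\begin{itemize}
\item[(A)] The half side-lengths $\rho_1\geq\ldots\geq\rho_m$ of $C_i$ satisfy $\rho_m\geq\sigma$, $\rho_1\lesssim\sigma^{1/2}$, and $\mu(Z_i)\lesssim\prod_{l}(\sigma/\rho_l)$.
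\item[(B)] Let $g$ be an affine function with $|g|\leq\sigma$ on $C_i$. Then $|b_i+g|\leq1$ on $[-1,1]^m$. If $Z_k$ is another cell of the same color as $Z_i$, then $b_i+g<b_k-\sigma$ on $C_k$.
\item[(C)] Distinct cells of the same color are at distance greater than $\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y$ be the support of $\mu$. A theorem of Aurenhammer, Hoffmann, and Aronov \cite{AHA} on power diagrams gives numbers $c_y$, $y\in Y$, with the following property: if $\psi(p)=\max_{y\in Y}(p\cdot y-c_y)$, then the set of $p\in[0,1]^m$ for which $y$ attains the maximum has volume $\mu(\{y\})$. Each such $p$ is a subgradient at $y$ of the convex function $\phi_0(v)=\max_{p\in[0,1]^m}(p\cdot v-\psi(p))$. Define
\[
\phi(v)=\phi_0(v)-\phi_0(0)+(1+|v|^2)^{1/2}.
\]
Then $\phi$ is convex and $O(1)$-Lipschitz, and its subdifferential at $y\in Y$ has volume at least $\mu(\{y\})$.

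Let $\delta\leq 1$ be a constant multiple of $\sigma$, to be chosen below. For $y\in Y$, consider the convex body
\[
K_y=\{p\colon \phi(v)\geq\phi(y)+p\cdot(v-y)-\delta\ \text{ for all }v\in\RR^m\}.
\]
It lies in a ball of radius $O(1)$ about the origin. Because of the last term in $\phi$, it contains a ball of radius $\gtrsim\delta^{1/2}$. By John's theorem, $p_y+\Omega_y\subset K_y\subset p_y+m\Omega_y$ for a point $p_y$ and an ellipsoid $\Omega_y$ centered at the origin. Define
\[
a_y(v)=\phi(y)+p_y\cdot(v-y),\qquad E_y=\{e\colon |p\cdot e|\leq\delta/(3m)\ \text{ for all }p\in\Omega_y\}.
\]
The semi-axes of $E_y$ are $\gtrsim\delta$ and $\lesssim\delta^{1/2}$. If $\|\cdot\|_y$ is the norm with unit ball $E_y$, then the inclusion $p_y+\Omega_y\subset K_y$ says that
\begin{equation}\label{growth}
\phi(v)-a_y(v)\geq\frac{\delta}{3m}\|v-y\|_y-\delta\qquad\text{for all }v\in\RR^m.
\end{equation}
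We claim that also
\begin{equation}\label{flat}
|\phi-a_y|\leq\delta\qquad\text{on }y+E_y.
\end{equation}
Let $e\in E_y$, so that $|(p-p_y)\cdot e|\leq\delta/3$ for all $p\in K_y$. Let $\chi(t)=(\phi-a_y)(y+te)$. Since $K_y$ contains a subgradient of $\phi$ at $y$, we have $\chi(t)\geq-|t|\delta/3$. Suppose that $\chi(1)>\delta$. By convexity $\chi(t)\geq t\delta$ for $t\geq1$, and hence $\chi(t)\geq t\delta/2-\delta$ for all real $t$. By the Hahn--Banach theorem, this lower bound on a line extends to an affine lower bound for $\phi-a_y$ on $\RR^m$. This gives $p\in K_y$ with $(p-p_y)\cdot e=\delta/2$, a contradiction. Thus \eqref{flat} holds.

For each $y\in Y$, choose a box $H_y$ centered at the origin with $\frac{1}{2\sqrt m}E_y\subset H_y\subset\frac12E_y$. Split $Y$ into $\lesssim\log(1/\sigma)$ groups, in each of which the volumes $|E_y|$ agree up to a factor of $2$. In each group, repeatedly pick a point $y_i$ that is not yet in a cell, put $C_i=y_i+H_{y_i}$, and let $Z_i$ consist of the remaining points of the group that lie in $C_i$. Abbreviate $a_i=a_{y_i}$ and $E_i=E_{y_i}$.

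By \eqref{flat}, every subgradient $p$ of $\phi$ at a point of $C_i$ satisfies $|(p-p_{y_i})\cdot e|\leq2\delta$ for $e\in\frac12E_i$. Subdifferentials at distinct points have disjoint interiors, so $\mu(Z_i)\lesssim\delta^m/|E_i|$. This gives the last two estimates in (A).

For distinct cells in the same group, write $i\to k$ if $\phi-a_i\leq6\delta$ at some point of $C_k$. In that case the affine function $a_k-a_i$ is at least $-2\delta$ on $y_k+E_k$, and it is at most $7\delta$ at a point of $y_k+\frac12E_k$. Hence it is $O(\delta)$ on all of $y_k+E_k$. By \eqref{growth} and \eqref{flat}, we get $y_k+E_k\subset y_i+O(1)E_i$. Since $|E_k|\geq|E_i|/2$, it follows that $E_i\subset O(1)E_k$. By the greedy selection, the points $y_k$ with $i\to k$ are therefore $\gtrsim1$ apart in the norm $\|\cdot\|_{y_i}$, so there are $O(1)$ of them. A directed graph of bounded out-degree has bounded chromatic number. Thus we can give each group $O(1)$ colors of its own, so that $i\to k$ never holds within a color.

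Let $c=1/(12m^{3/2})$, and let $g$ be affine with $|g|\leq c\delta$ on $C_i$. By \eqref{growth},
\[
|g(v)|\leq c\delta\max\big(1,\,2\sqrt m\,\|v-y_i\|_{y_i}\big)\leq\tfrac12\big(\phi(v)-a_i(v)\big)+\delta.
\]
In particular $|a_i+g|\leq A$ on $[-1,1]^m$, for a constant $A=A(m)$. If $Z_k$ is another cell of the same color, then $\phi-a_i>6\delta$ on $C_k$, so $a_i+g<\phi-2\delta\leq a_k-\delta$ there. We obtain (B) by taking $\delta=A\sigma/c$ and $b_i=a_i/A$.

Finally, apply (B) to $\pm g$, where $g$ has gradient of length $\sigma/\rho_m$. We get $|g|\leq1$ on $[-1,1]^m$, so $\rho_m\geq\sigma$. Similarly, each $b_i$ is $1$-Lipschitz. For distinct cells of the same color, $b_k-b_i$ is greater than $\sigma$ on $C_k$ and less than $-\sigma$ on $C_i$. This gives (C).
\end{proof}

\section{A tree of points and slopes}\label{treeSec}
We now begin the proof of Theorem \ref{lowerThm}. Among all balls of radius at least $1$, choose one that maximizes the number of points of $P$ divided by the radius. Restricting $P$ to this ball does not decrease $M$ or increase $\Phi$. Thus we may assume that $P\subset B(0,\Phi)$, and that
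\begin{equation}\label{frostman}
|P\cap B(x,r)|\leq Mr\qquad\text{for all }x\in\RR^d\text{ and }r\geq1.
\end{equation}
Define
\begin{equation}\label{defW}
W=\max\Big(M^{\frac1{j+2}},\ \Phi^{\frac{j-1}{j+1}}\Big),\qquad w=1/W.
\end{equation}
It suffices to prove that $\kappa(P)\geq\Phi^{-O(\eps)}wM$ for $\eps<1/(2d)$ and large $\Phi$, since $M=O(\Phi^{d-1})$ is bounded when $\Phi$ is. In an exponent, $O(\eps)$ will always have a constant that depends only on $d$. We may assume that $wM\geq1$. Note that $1\leq W\leq\Phi^{d-1}$.

Let $L\geq1/\eps$ be a large integer depending on $d$ and $\eps$, which will be chosen in Lemma \ref{wasteLem}. Put $\sigma=\Phi^{-1/L}$. Until the end of Section \ref{gluingSec}, the constants in $\lesssim$ and $\sim$ may depend on $d,\eps,L$. We write $A\lessapprox B$ if $A\leq(\log\Phi)^CB$ for such a constant $C$, and $A\approx B$ if $A\lessapprox B\lessapprox A$. We assume throughout that $\Phi$ is large in terms of $d,\eps,L$.

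Let $m=d-1$, and write points as $x=(y,z)$ and $x'=(y',z')$ in $\RR^m\times\RR$. For a \emph{slope} $p\in\RR^m$, let $a_{x,p}(v)=z+p\cdot(v-y)$ be the affine function with gradient $p$ whose graph passes through $x$. For a parallelepiped $E=A[-1,1]^m$ with $A$ linear and invertible, let $E^*=(A^{-1})^{\top}[-1,1]^m$. Then $E^\circ\subset E^*\subset mE^\circ$, where $E^\circ$ is the polar body.

\paragraph{Nodes.} We will partition $P\times[-1,1]^m$ repeatedly into product sets. These form a rooted tree, in which each node $\omega$ carries the following data.
\begin{itemize}
\item A set of points $P_\omega\subset P$ and a set of slopes $B_\omega\subset[-1,1]^m$.
\item A parallelepiped $F_\omega\subset\RR^m$, called the \emph{frame}, that contains $y$ for each $(y,z)\in P_\omega$. We write $E_\omega$ for its translate centered at the origin.
\item A \emph{scale} $R_\omega$, a \emph{tolerance} $h_\omega$, and a \emph{thickness} $\tau_\omega=\Phi R_\omega^{1+\eps}$. We also put $\Gamma_\omega=(\Phi R_\omega)^2/h_\omega$.
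\item A \emph{tile} $\Theta_\omega=p_\omega+\tau_\omega E_\omega^*$ that contains $B_\omega$.
\end{itemize}
Informally, $P_\omega$ lies in a slab of thickness $\tau_\omega$ above $F_\omega$, and our convex surface will stay within $h_\omega$ of a hyperplane above $F_\omega$. The tile is the set of slopes over which we can still average. At the root we take $P_\omega=P$, $B_\omega=\Theta_\omega=[-1,1]^m$, $F_\omega=[-\Phi,\Phi]^m$, $R_\omega=1$, and $h_\omega=\Phi^{1-d\eps}$.

\paragraph{Children.} If $\omega$ is not a leaf, then one of the two rules below partitions $P_\omega$ into \emph{cells}, which are colored with $\lessapprox1$ colors. The rule gives each cell $Z$ a ratio $r\leq1$, a frame $F'$ with centered translate $E'$, and a tolerance $h'$, such that
\begin{equation}\label{nesting}
rE_\omega\subset E'\subset r^{1/3}E_\omega,\qquad w\leq h'\leq rh_\omega.
\end{equation}
Let $R'=rR_\omega$ and $\tau'=\Phi(R')^{1+\eps}$. Tile $\RR^m$ by half-open translates of $\tau'(E')^*$. For each tile $\Theta$, with center $q$, and each integer $k$, we create a child of $\omega$ with the points and slopes
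\[
\{(y,z)\in Z\colon k\tau'\leq z-q\cdot y<(k+1)\tau'\}\qquad\text{and}\qquad B_\omega\cap\Theta,
\]
provided both sets are non-empty. This child has frame $F'$, scale $R'$, tolerance $h'$, and tile $\Theta$.

There are three kinds of nodes. The root is a \emph{zoom node}. A child $\omega$ of a zoom node is a \emph{leaf} if
\begin{equation}\label{stopping}
h_\omega\leq4w/\sigma\qquad\text{or}\qquad\Gamma_\omega\leq W,
\end{equation}
and otherwise it is a \emph{bend node}. Every child of a bend node is a zoom node.

\paragraph{Zooming.} For any node $\omega$, any $x\in P_\omega$, and $0<r\leq1$, define
\[
D_\omega(x,r)=\frac{1}{r\tau_\omega}\,\big|\{x'\in P_\omega\colon y'-y\in2rE_\omega,\ |z'-a_{x,p_\omega}(y')|\leq3mr\tau_\omega\}\big|.
\]
Note that $D_\omega(x,1)=|P_\omega|/\tau_\omega$. Now let $\omega$ be a zoom node. For $x\in P_\omega$, let $r^*$ be a power of two in $[w/\tau_\omega,1]$ that maximizes $r^{-\eps}D_\omega(x,r)$, and let $V$ be the power of two with $V\leq D_\omega(x,r^*)<2V$. Then
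\begin{equation}\label{zoomMax}
D_\omega(x,r)\lesssim(r/r^*)^\eps\,V\qquad\text{for all }r\in[w/\tau_\omega,1].
\end{equation}
The color of $x$ is the pair $(r^*,V)$. For each color, let $r$ be the least power of two with $r\geq\max(r^*,4w/h_\omega)$. Cut $F_\omega$ into translates of $rE_\omega$. The points of the given color that lie above one translate form a cell, with boundary points assigned arbitrarily. The cell has this translate as its frame, ratio $r$, and tolerance $h'=rh_\omega/4$. If $r\neq r^*$, then $h'<2w$, so the resulting children are leaves.

\paragraph{Bending.} Let $\omega$ be a bend node. Use affine coordinates in which $F_\omega=[-1,1]^m$, and apply Lemma \ref{cellLem} to the projection of the uniform probability measure on $P_\omega$. This gives the cells and their colors. A cell whose box has half side-lengths $\rho_1\geq\ldots\geq\rho_m$ receives the ratio $r=\lambda\sigma$, where $\lambda$ is defined as follows. Let $\Lambda_\omega$ be the product of the numbers $\lambda$ that were used on the way from the root to $\omega$.
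\begin{itemize}
\item If $\Lambda_\omega<W$, then $\lambda$ is the largest power of two with $\lambda\sigma\leq\rho_j$.
\item If $\Lambda_\omega\geq W$, then $\lambda=1$.
\end{itemize}
In both cases $\sigma\leq r\leq\rho_j\lesssim\sigma^{1/2}$. The frame $F'$ is obtained by enlarging the box about its center so that its half side-lengths become $\max(\rho_l,\sqrt m\,r)$. In particular, $rE_\omega\subset E'\subset\sigma^{1/3}E_\omega$. The tolerance is $h'=\sigma h_\omega$, which exceeds $4w$. Thus every zoom node has tolerance at least $4w$, and both rules satisfy \eqref{nesting} with $r\leq1$.

\begin{lem}\label{treeLem}
The tree has the following properties.
\begin{itemize}
\item[(A)] Every node satisfies $w\leq h_\omega\leq\tau_\omega$ and $R_\omega\geq\Phi^{-d}$. Every path from the root has at most $dL$ bend nodes, and $R_\omega$ takes $\lessapprox1$ different values.
\item[(B)] If $\omega'$ is a descendant of $\omega$ and $r=R_{\omega'}/R_\omega$, then $rE_\omega\subset E_{\omega'}\subset r^{1/3}E_\omega$.
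\item[(C)] For each $x\in P$, we have $\sum_{\omega\colon x\in P_\omega}|\Theta_\omega|\lesssim1$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{nesting} we have $\Phi^{1-d}\leq w\leq h_\omega\leq\Phi^{1-d\eps}R_\omega$. Hence $R_\omega\geq\Phi^{-d}$ and $\tau_\omega\geq\Phi^{1-d\eps}R_\omega\geq h_\omega$. Each bend multiplies the tolerance by $\sigma$, so there are at most $dL$ bends on a path. Each $R_\omega$ is a power of two times $\sigma^t$ with $0\leq t\leq dL$. This proves (A), and (B) follows from \eqref{nesting}.

For (C), the children of $\omega$ that contain $x$ all come from one cell, and their tiles do not overlap. These tiles meet $\Theta_\omega$, and \eqref{nesting} gives $\tau'(E')^*\subset m\tau_\omega E_\omega^*$. Thus their total volume is $\lesssim|\Theta_\omega|$. Since the tree has bounded depth, (C) follows.
\end{proof}

\section{Counting nearby points in thin slabs}
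Each pair $(x,p)\in P\times[-1,1]^m$ lies in $P_\omega\times B_\omega$ for exactly the nodes $\omega$ of one path from the root to a leaf. We denote this path by
\[
\alpha_0,\ \beta_1,\ \alpha_1,\ \ldots,\ \beta_T,\ \alpha_T,\ \beta_{T+1}.
\]
Here the $\alpha_t$ are zoom nodes, $\beta_1,\ldots,\beta_T$ are bend nodes, and $\beta_{T+1}$ is a leaf. Let $Z_t$ be the cell of $\beta_t$ that contains $x$. We measure sets of pairs with the product of counting measure and Lebesgue measure.

\begin{defn}
For $x\in P_\omega$ and $p\in\Theta_\omega$, we define
\[
N_\omega(r,s)=\big|\{x'\in P_\omega\colon y'-y\in2rE_\omega,\ |z'-a_{x,p}(y')|\leq s\}\big|,\qquad\nu(\omega)=N_\omega(1,w).
\]
The dependence on $(x,p)$ is suppressed, and we likewise write $D_\omega(r)$ for $D_\omega(x,r)$.
\end{defn}

The numbers $\nu(\omega)$ are at least $1$, and they do not increase along the path. For $y'-y\in2rE_\omega$ we have $|(p-p_\omega)\cdot(y'-y)|\leq2mr\tau_\omega$, and therefore
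\begin{equation}\label{NvsD}
N_\omega(r,r\tau_\omega)\leq r\tau_\omega D_\omega(r)\leq N_\omega(r,5mr\tau_\omega).
\end{equation}

The next lemma collects the estimates that hold for a typical pair. The upper bound in Item (B) is a discrete form of Kaufman's proof \cite{Ka} of Marstrand's projection theorem.

\begin{lem}\label{goodLem}
There is a set $\GG\subset P\times[-1,1]^m$ of measure $\gtrsim|P|$ such that the following holds for each $(x,p)\in\GG$. In (A) and (B), $\omega$ is any node on the path of $(x,p)$, and $\tau=\tau_\omega$.
\begin{itemize}
\item[(A)] If $w/\tau\leq r'\leq r\leq1$ and $w\leq s'\leq s\leq5m\tau$, then $N_\omega(r,s)\lessapprox(r/r')^m(s/s')N_\omega(r',s')$.
\item[(B)] If $r\leq1$ and $w\leq s\leq r\tau$, then
\begin{equation}\label{slice}
N_\omega(r,s)\approx s\sup\{D_\omega(r')\colon s/\tau\leq r'\leq r\}.
\end{equation}
\item[(C)] If $1\leq i<t\leq T$ and $\varrho=\sigma R_{\beta_t}/R_{\beta_i}$, then
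\begin{equation}\label{ancestor}
\nu(\beta_t)\gtrapprox N_{\beta_i}(\varrho,w),\qquad\nu(\alpha_t)\lessapprox|Z_t|\,\frac{N_{\beta_i}(\varrho,w)}{N_{\beta_i}(\varrho,\tau_{\beta_t})}.
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
We will describe $\lessapprox1$ ratios. Each is a function of $(x,p)$, taken to be zero where it is undefined, and each has integral $\lessapprox|P|$. By Markov's inequality, all of them are $\lessapprox1$ on a set $\GG$ that contains at least half of the pairs.

We use two observations. First, for fixed $p$, the nodes $\omega$ of a given depth with $p\in B_\omega$ have disjoint sets $P_\omega$. Second, let $Q$ be a finite set, let $U(x)\subset Q$ be the neighborhoods of a symmetric relation on $Q$, and let $\mathcal A$ be a family of disjoint non-empty subsets of $Q$. If each $U(x')$ meets at most $K$ members of $\mathcal A$, then
\begin{equation}\label{doubleCount}
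\sum_{A\in\mathcal A}\sum_{x\in A}\frac{|U(x)|}{|A|}=\sum_{x'\in Q}\sum_{A\in\mathcal A}\frac{|A\cap U(x')|}{|A|}\leq K|Q|.
\end{equation}

\medskip\noindent\emph{Proof of (A).} By rounding $r,s$ up and $r',s'$ down, we may assume that they are powers of two. Fix $p$ and $\omega$. Partition $P_\omega$ using a tiling of $\RR^m$ by translates of $r'E_\omega$, together with slabs of slope $p$ and vertical thickness $s'$. The part containing $x$ has at most $N_\omega(r',s')$ points. The set counted by $N_\omega(r,s)$ meets $\lesssim(r/r')^m(s/s')$ parts. By \eqref{doubleCount}, the ratio of the two sides of (A) has sum $\lesssim|P_\omega|$ over $x\in P_\omega$. Now sum over the nodes of each depth, and integrate in $p$.

\medskip\noindent\emph{Proof of (B).} If $s/\tau\leq r'\leq r$, then \eqref{NvsD} and (A) give $sD_\omega(r')\lessapprox N_\omega(r',s)\leq N_\omega(r,s)$. This is the lower bound.

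For the upper bound, suppose first that $r$ and $s/\tau$ are powers of two. Fix $\omega$ and $x\in P_\omega$, and choose $p\in\Theta_\omega$ uniformly at random. The points with $y'-y\in2(s/\tau)E_\omega$ contribute at most $sD_\omega(s/\tau)$ to $N_\omega(r,s)$. Now let $r'\in(s/\tau,r]$ be a power of two, and consider a point with $y'-y\in2r'E_\omega\setminus r'E_\omega$. It can contribute only if it is counted in $D_\omega(r')$, and then it contributes with probability $\lesssim s/(r'\tau)$. Hence the mean of $N_\omega(r,s)$ is $\lesssim s\sum D_\omega(r')$, where the sum is over the powers of two in $[s/\tau,r]$. Thus the ratio of the two sides of \eqref{slice} has integral $\lessapprox|\Theta_\omega|$ over $p\in B_\omega$. Now sum over $\omega$ using Lemma \ref{treeLem}(C), and then sum over $x$.

In general, round $r$ and $s/\tau$ up to powers of two. If $r$ is rounded to $\bar r$, then $D_\omega(\bar r)\lessapprox D_\omega(r)$ by \eqref{NvsD} and (A), so the upper bound persists.

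\medskip\noindent\emph{Proof of (C).} Fix $p$ and a bend node $\beta$ with $p\in B_\beta$. Fix also a greater depth and a value $R$ of the scale, and put $\varrho=\sigma R/R_\beta$ and $\tau=\Phi R^{1+\eps}$. Let $\mathcal W$ be the set of bend nodes below $\beta$ that have this depth and scale, and whose set of slopes contains $p$. The cells of the nodes in $\mathcal W$ are disjoint subsets of $P_\beta$. Cut these cells into \emph{columns}, using a tiling of $\RR^m$ by translates of $\varrho E_\beta$. Cut the columns further by slabs of slope $p$ and vertical thickness $w$. Write $A(x)$ for the column containing $x$, and $A'(x)$ for the part of $A(x)$ in the same slab as $x$.

Let $U$ be the set counted by $N_\beta(\varrho,\tau)$ at an arbitrary point of $P_\beta$. We claim that $U$ meets $\lessapprox1$ columns. Call a node \emph{relevant} if it lies on a path from $\beta$ to $\mathcal W$. By Lemma \ref{treeLem}(B), each relevant node $\omega$ satisfies $\varrho E_\beta\subset\sigma E_\omega$ and $\tau\leq\tau_\omega$. At a relevant bend node, Lemma \ref{cellLem}(C) shows that $U$ meets $O(1)$ cells of each color. At a relevant zoom node, the frames of one color belong to a tiling, so $U$ meets $O(1)$ cells of each color that has a relevant child. Within a cell, the tile of a relevant child $\omega$ is determined by $p$, and $z-p_\omega\cdot y$ varies by $O(\tau_\omega)$ on $U$. Hence $U$ meets $O(1)$ relevant children from each cell. The claim follows, since the depth is bounded and there are $\lessapprox1$ colors at each node.

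By the claim and \eqref{doubleCount}, the two ratios
\[
N_\beta(\varrho,\tau)/|A(x)|\qquad\text{and}\qquad N_\beta(\varrho,w)/|A'(x)|
\]
each have sum $\lessapprox|P_\beta|$ over $x$. For $x$ in a cell $Z$ of a node in $\mathcal W$, let $n(x)$ be the number of points of $Z$ in the slab of $x$ and the two adjacent slabs. Grouping the points by column and slab, we obtain the bound for our third ratio:
\[
\sum_{x\in Z}\frac{|A(x)|\,n(x)}{|A'(x)|\,|Z|}\leq3|Z|.
\]
After summing over $Z$ and $\beta$ and integrating in $p$, all three ratios have integral $\lessapprox|P|$.

Now let $(x,p)\in\GG$, take $\beta=\beta_i$, and take the depth and scale of $\beta_t$. The second ratio gives $\nu(\beta_t)\geq|A'(x)|\gtrapprox N_\beta(\varrho,w)$. The third and first ratios give
\[
\nu(\alpha_t)\leq n(x)\lessapprox|Z_t|\frac{|A'(x)|}{|A(x)|}\lessapprox|Z_t|\frac{N_\beta(\varrho,w)}{N_\beta(\varrho,\tau)}.\qedhere
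\]
\end{proof}

For the rest of this section we fix a pair $(x,p)\in\GG$. The cells of $\beta_t$ were chosen by looking at all of $P_{\beta_t}$, while $\nu$ only counts points in a slab of thickness $2w$. We say that $t\in\{1,\ldots,T\}$ is \emph{wasteful} if the cell $Z_t$ holds more than its share of these points, in the sense that
\[
\frac{\nu(\alpha_t)}{\nu(\beta_t)}>\sigma^{-\eps}\frac{|Z_t|}{|P_{\beta_t}|}.
\]

\begin{lem}\label{wasteLem}
If $L$ is sufficiently large in terms of $d$ and $\eps$, then at most $\eps L$ indices are wasteful.
\end{lem}

\begin{proof}
We will show that the wasteful scales form a porous set. We first check that $\nu$ decreases steadily. Let $1\leq t\leq T$, and let $(r^*,V)$ be the color of $x$ at $\alpha=\alpha_{t-1}$. Since $\beta_t$ is not a leaf, the ratio used at $\alpha$ is $r^*$, and $r^*\tau_\alpha\geq h_{\beta_t}>w/\sigma$. We also have $E_{\alpha_t}\subset\sigma^{1/3}r^*E_\alpha$. By \eqref{slice} and \eqref{zoomMax},
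\[
\nu(\alpha_t)\leq N_\alpha(\sigma^{1/3}r^*,w)\lessapprox\sigma^{\eps/3}wV\lessapprox\sigma^{\eps/3}\nu(\alpha_{t-1}).
\]
Consequently,
\begin{equation}\label{decay}
\nu(\beta_{t'})\lessapprox\sigma^{\eps/3}\nu(\beta_t)\qquad\text{whenever }t'\geq t+2.
\end{equation}

Write $R_{\beta_t}=\sigma^{u_t}$. Then $0\leq u_t\leq dL$ and $u_{t+1}\geq u_t+1/3$. Define $g_i(v)=N_{\beta_i}(\sigma^v,w)$, which is a non-increasing function of $v$. Let $i<t\leq T$ and $v=u_t-u_i$. By \eqref{ancestor} and Lemma \ref{treeLem}(B),
\begin{equation}\label{sandwich}
g_i(v+1)\lessapprox\nu(\beta_t)\leq g_i(v/3).
\end{equation}
We claim that
\begin{equation}\label{plateau}
g_i(v+1)\lessapprox g_i\big((1+\eps)v\big)\qquad\text{if $t$ is wasteful.}
\end{equation}
This is trivial if $\eps v\leq1$. Otherwise, let $\varrho=\sigma^{v+1}$ and $\varrho'=\sigma^{(1+\eps)v}=\tau_{\beta_t}/\tau_{\beta_i}$, so that $\varrho'<\varrho$. By \eqref{slice} we have $\nu(\beta_t)\gtrapprox wD_{\beta_t}(1)=w|P_{\beta_t}|/\tau_{\beta_t}$. Since $t$ is wasteful, $\nu(\alpha_t)\gtrapprox\sigma^{-\eps}w|Z_t|/\tau_{\beta_t}$. Comparing this with \eqref{ancestor}, we find that
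\[
N_{\beta_i}(\varrho,w)/w\gtrapprox\sigma^{-\eps}N_{\beta_i}(\varrho,\tau_{\beta_t})/\tau_{\beta_t}.
\]
Apply \eqref{slice} to both sides. Since $\sigma^{-\eps}$ is a positive power of $\Phi$, the supremum of $D_{\beta_i}$ on $[w/\tau_{\beta_i},\varrho]$ is strictly larger than its supremum on $[\varrho',\varrho]$. It therefore equals the supremum on $[w/\tau_{\beta_i},\varrho']$. Another application of \eqref{slice} gives $N_{\beta_i}(\varrho,w)\lessapprox N_{\beta_i}(\varrho',w)$, which is \eqref{plateau}.

Let $\mathcal U=\{u_t\colon t\text{ is wasteful}\}$ and $\eta=\eps/100$. We claim that each interval $[a,a+H]$ with $H\geq1/\eta$ has a closed subinterval of length $\eta H$ that misses $\mathcal U$. Suppose not, and choose $u_i\in\mathcal U\cap[a,a+\eta H]$. For each $u\in[H/20,H/2]$, there is a wasteful $t>i$ for which $v=u_t-u_i$ lies in $[u-1-\eta H,\,u-1]$. Then $(1+\eps)v\geq(1+\eps)(u-2\eta H)\geq u+\eta H$, so \eqref{plateau} gives
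\[
g_i(u)\leq g_i(v+1)\lessapprox g_i(u+\eta H).
\]
Using this at most $1/\eta$ times, we obtain $g_i(H/20)\lessapprox g_i(H/2)$. By \eqref{sandwich}, it follows that $\nu(\beta_t)\approx g_i(H/2)$ whenever $3H/20\leq u_t-u_i\leq H/2-1$. By assumption there are at least three such indices $t$. This contradicts \eqref{decay}, and proves the claim.

Let $b=\lceil2/\eta\rceil$. By the claim, if an interval of length at least $b$ is cut into $b$ equal parts, then one part misses $\mathcal U$. Let $k$ be the least integer with $b^k\geq dL$. Starting from $[0,b^k]$ and cutting $k$ times, we cover $\mathcal U$ by $(b-1)^k$ unit intervals. Hence $|\mathcal U|\leq4(b-1)^k\leq4bd(1-1/b)^kL$, which is at most $\eps L$ if $L$ is large.
\end{proof}

We can now show that at a leaf, very few points are close to $x$. This is the step that dictates the choice \eqref{defW}.

\begin{lem}\label{leafLem}
The leaf $\omega=\beta_{T+1}$ satisfies $N_\omega\big((w/h_\omega)^{1/2},w\big)\leq\Phi^{O(\eps)}$.
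\end{lem}

\begin{proof}
Let $G=E_\omega/\tau_\omega$. By Lemma \ref{treeLem}(B), $G$ contains $[-1,1]^m$. We first show that
\begin{equation}\label{twoBounds}
\Gamma_\omega\leq\Phi^{O(\eps)}W,\qquad|G|\leq\Phi^{O(\eps)}W.
\end{equation}
Let $r_t=\lambda_t\sigma$ be the ratio of $Z_t$, and let $\Lambda=\lambda_1\cdots\lambda_T$. The bending rule ensures that $\Lambda\leq W/\sigma$. A zoom multiplies the quotient of scale and tolerance by $4$, and the $t$-th bend multiplies it by $\lambda_t$. Hence $\Gamma_\omega\sim\Phi^{2d\eps}\Lambda^2h_\omega$. Since $1/\sigma\leq\Phi^\eps$, either alternative in \eqref{stopping} gives the first bound in \eqref{twoBounds}.

Define $\xi_t=\prod_l\max(1,\rho_l/r_t)$, where the $\rho_l$ are the half side-lengths of the box of $Z_t$. Let $X=\xi_1\cdots\xi_T$. Then $|E_\omega|\sim(\Phi R_\omega)^mX$, so $|G|\leq\Phi^{O(\eps)}X$. We bound $X$ in two cases.

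Suppose first that $\Lambda<W$. We may assume that $T\geq1$. Every bend had $\rho_j<2r_t$ and $r_t\leq\rho_1\lesssim\sigma^{1/2}$, so $\xi_t\lesssim(\sigma/r_t^2)^{(j-1)/2}$. At the root, $\Gamma=\Phi^{1+d\eps}$. A zoom multiplies $\Gamma$ by at most $4$, and the $t$-th bend multiplies it by $r_t^2/\sigma\geq\sigma$. Since $\beta_T$ is not a leaf, we have $\Gamma_{\alpha_T}\geq\sigma\Gamma_{\beta_T}>\sigma W$. Therefore $\prod_t(\sigma/r_t^2)\leq\Phi^{O(\eps)}\Phi/W$, and
\[
X\leq\Phi^{O(\eps)}(\Phi/W)^{(j-1)/2}\leq\Phi^{O(\eps)}W,
\]
because $W^{j+1}\geq\Phi^{j-1}$.

Suppose next that $\Lambda\geq W$. At each bend, all the $\rho_l$ are at least $\sigma$, and at least $j$ of them are at least $r_t$. By Lemma \ref{cellLem}(A),
\[
\xi_t\lambda_t^j\leq\prod_l(\rho_l/\sigma)\lesssim\min\big(|P_{\beta_t}|/|Z_t|,\ \sigma^{-m}\big).
\]
If $t$ is not wasteful, then the right side is at most $\sigma^{-\eps}\nu(\beta_t)/\nu(\alpha_t)$. Since $\nu$ does not increase along the path and is at least $1$, Lemma \ref{wasteLem} gives
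\[
X\Lambda^j\lesssim\sigma^{-m\eps L}\sigma^{-\eps T}\nu(\alpha_0)\leq\Phi^{O(\eps)}\nu(\alpha_0).
\]
By \eqref{frostman} we have $D_{\alpha_0}(r)\lesssim M+1/w$ for $r\geq w/\Phi$, so \eqref{slice} gives $\nu(\alpha_0)\lessapprox wM$. Therefore
\[
X\leq\Phi^{O(\eps)}MW^{-j-1}\leq\Phi^{O(\eps)}W,
\]
because $W^{j+2}\geq M$. This proves \eqref{twoBounds}.

By \eqref{slice}, it remains to show that $wD_\omega(r)\leq\Phi^{O(\eps)}$ for $w/\tau_\omega\leq r\leq(w/h_\omega)^{1/2}$. Put $s=r\tau_\omega$, so that $w\leq s\leq(w\Gamma_\omega)^{1/2}\leq\Phi^{O(\eps)}$. The points counted in $D_\omega(r)$ lie above $y+2sG$, and within $3ms$ of a hyperplane of slope $p_\omega$. This slope is $O(1)$, since $\Theta_\omega=p_\omega+G^*$ meets $[-1,1]^m$. Let $e_1,\ldots,e_m\gtrsim1$ be the semi-axes of the John ellipsoid of $G$. Since $P$ is $1$-separated, a comparison of volumes gives
\[
sD_\omega(r)\lesssim(1+s)\prod_l\max(1,se_l).
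\]
The right side is $\lesssim1+s|G|$ if $s\leq1$, and it is $\lesssim s^{m+1}|G|$ if $s\geq1$. In both cases $wD_\omega(r)\leq\Phi^{O(\eps)}(1+w|G|)$, and the lemma follows from \eqref{twoBounds}.
\end{proof}

\section{From thin slabs to convex position}\label{gluingSec}
In this section we build sets in convex position, working from the leaves up to the root. For an affine function $a$ on $\RR^m$, let $\|a\|_\omega$ be the maximum of $|a|$ on $F_\omega$. Integrals over affine functions are taken with respect to Lebesgue measure on their $m+1$ coefficients.

\begin{defn}
A set $S\subset P_\omega$ is a \emph{patch} for $(\omega,a)$ if for each $x\in S$ there is an affine function $a_x$ such that
\[
\|a_x-a\|_\omega\leq h_\omega,\qquad a_x(y)=z,\qquad a_x(y')<z'\ \text{ for all }x'\in S\setminus\{x\}.
\]
Let $\GG_\omega=\GG\cap(P_\omega\times B_\omega)$. We say that $a$ is \emph{admissible} for $\omega$ if $\|a_{x,p}-a\|_\omega\leq h_\omega$ for some $(x,p)\in\GG_\omega$. Let $k_\omega(a)$ be the largest size of a patch for $(\omega,a)$ if $a$ is admissible, and let $k_\omega(a)=0$ otherwise. Finally, let $I_\omega=\int k_\omega(a)\,da$.
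\end{defn}

Every patch is in convex position. We will use the following fact twice:
\begin{equation}\label{fewChildren}
\text{each affine function is admissible for $O(1)$ of the children that come from a given cell.}
\end{equation}
Indeed, suppose that $a$ is admissible for such a child $\omega$, with witness $(x,p)$. Since $h_\omega\leq\tau_\omega$, we have $\nabla a-p\in\tau_\omega E_\omega^*$. This leaves $O(1)$ choices for the tile. Given the tile, $z-p_\omega\cdot y$ is within $O(\tau_\omega)$ of $a(y_0)-p_\omega\cdot y_0$, where $y_0$ is the center of the frame. This leaves $O(1)$ choices for the slab.

\begin{lem}\label{leafPatch}
If $\omega$ is a leaf, then $I_\omega\geq\Phi^{-O(\eps)}w|\GG_\omega|$.
\end{lem}

\begin{proof}
Let $h=h_\omega$, and let $v\mapsto\bar v$ be an affine map that takes $F_\omega$ to $[-1,1]^m$. Let $c=1/(6m)$ and $\psi(v)=ch|\bar v|^2$. Given an affine function $a$, define
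\[
p_x=\nabla a+\nabla\psi(y),\qquad e_x=z-a(y)-\psi(y),\qquad S(a)=\{x\colon(x,p_x)\in\GG_\omega,\ |e_x|\leq cw\}.
\]
For fixed $x$, the map $a\mapsto(p_x,e_x)$ preserves measure. Thus $\int|S(a)|\,da=2cw|\GG_\omega|$.

For $x\in S(a)$, let $a_x=a_{x,p_x}$. Then $a_x(v)=a(v)+\psi(v)-ch|\bar v-\bar y|^2+e_x$, so $\|a_x-a\|_\omega\leq h$. In particular, $a$ is admissible whenever $S(a)$ is non-empty. For $x,x'\in S(a)$, we have
\[
z'-a_x(y')=ch|\bar y'-\bar y|^2+e_{x'}-e_x.
\]
If this quantity is not positive, then it is at least $-w$, and $|\bar y'-\bar y|^2\leq2w/h$. By Lemma \ref{leafLem}, for each $x$ there are at most $\Phi^{O(\eps)}$ such points $x'$. The graph formed by these pairs has average degree at most $\Phi^{O(\eps)}$, so it has an independent set of size at least $\Phi^{-O(\eps)}|S(a)|$. This set is a patch.
\end{proof}

\begin{lem}\label{bendPatch}
If $\omega$ is a bend node, then $I_\omega\gtrapprox\sum I_{\omega'}$, where the sum is over the children of $\omega$.
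\end{lem}

\begin{proof}
Let $h=h_\omega$, and fix a color. Let $Z_i$ be the cells of this color, and let $b_i$ be the functions from Lemma \ref{cellLem}. Fix $a$. For each $i$, let $\omega_i$ be a child that comes from $Z_i$, and let $S_i$ be a patch for $(\omega_i,a+hb_i)$.

If $x\in S_i$, then $a_x=a+h(b_i+g)$, where $|g|\leq\sigma$ on $C_i$. By Lemma \ref{cellLem}(B) we have $\|a_x-a\|_\omega\leq h$, and for $x'\in S_k$ with $k\neq i$ we have
\[
a_x(y')<a(y')+h\big(b_k(y')-\sigma\big)\leq a_{x'}(y')=z'.
\]
Thus $\bigcup_iS_i$ is a patch for $(\omega,a)$. Lemma \ref{cellLem}(B) also shows that if $a+hb_i$ is admissible for $\omega_i$, then $a$ is admissible for $\omega$. Choosing each $\omega_i$ optimally and using \eqref{fewChildren}, we obtain
\[
k_\omega(a)\gtrsim\sum_i\ \sum_{\omega'\text{ from }Z_i}k_{\omega'}(a+hb_i).
\]
Now integrate over $a$, and average over the colors.
\end{proof}

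At a zoom node we add no curvature, so we can use only one child at a time. The choice of $r^*$ guarantees that the children rarely compete.

\begin{lem}\label{zoomPatch}
If $\omega$ is a zoom node, then $I_\omega\gtrapprox\sum(r^*)^\eps I_{\omega'}$. The sum is over the children of $\omega$, and $r^*$ is taken from the color of the cell from which $\omega'$ comes.
\end{lem}

\begin{proof}
Let $h=h_\omega$. It suffices to treat the children of one color $(r^*,V)$. Let $r$ be their ratio, and let $h'=rh/4$ be their tolerance. An affine function that is bounded by $h'$ on $F_{\omega'}$ is bounded by $2h'/r=h/2$ on $F_\omega$. Hence
\begin{equation}\label{shift}
k_\omega(a)\geq k_{\omega'}(a+c)\qquad\text{for all constants }c\text{ with }|c|\leq h/2.
\end{equation}
Fix $a$. Let $J_{\omega'}$ be the set of $c\in[-h/2,h/2]$ for which $a+c$ is admissible for $\omega'$. We claim that
\begin{equation}\label{totalLength}
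\sum_{\omega'}|J_{\omega'}|\lessapprox(r^*)^{-\eps}h.
\end{equation}
We may assume that some $J_{\omega'}$ is non-empty. Let $Q=\{x'\in P_\omega\colon|z'-a(y')|\leq2h\}$.

Let $c\in J_{\omega'}$, with witness $(x,p)$. Then $\|a_{x,p}-a\|_\omega\leq h$. By Lemma \ref{goodLem} and \eqref{zoomMax}, applied to this pair,
\begin{equation}\label{sizeQ}
|Q|\leq N_\omega(1,3h)\lessapprox N_\omega(1,h)\lessapprox(r^*)^{-\eps}hV.
\end{equation}
We also have $N_\omega(r,h')\gtrapprox h'V$. If $r=r^*$, this is immediate from \eqref{slice}. Otherwise $w\leq h'<2w$, and we apply \eqref{slice} to $N_\omega(r,w)$. The points counted by $N_\omega(r,h')$ lie above $3F_{\omega'}$, the dilate of $F_{\omega'}$ about its center, and $|a_{x,p}-a-c|\leq3h'$ on this dilate. Thus for each $c\in J_{\omega'}$ there are $\gtrapprox h'V$ points $x'\in P_\omega$ with
\begin{equation}\label{nearPlane}
y'\in3F_{\omega'},\qquad|z'-a(y')-c|\leq4h'.
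\end{equation}
All of these points lie in $Q$.

On the other hand, for a fixed $x'$, condition \eqref{nearPlane} allows $O(1)$ cells, and it confines $c$ to an interval of length $8h'$. By \eqref{fewChildren}, each cell and each $c$ allow $O(1)$ children. Double counting gives $h'V\sum_{\omega'}|J_{\omega'}|\lessapprox h'|Q|$. Together with \eqref{sizeQ}, this proves \eqref{totalLength}.

By \eqref{shift} and \eqref{totalLength}, we conclude that
\[
h\sum_{\omega'}I_{\omega'}=\int\sum_{\omega'}\int_{-h/2}^{h/2}k_{\omega'}(a+c)\,dc\,da\lessapprox(r^*)^{-\eps}hI_\omega.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerThm}]
On a path from the root to a leaf, every zoom except possibly the last has ratio $r^*$, and the last has $r^*\geq w/\Phi\geq\Phi^{-d}$. By Lemma \ref{treeLem}(A), the product of the numbers $r^*$ along the path is at least $\Phi^{-2d}$. The tree has bounded depth, and the sets $\GG_\omega$ at the leaves partition $\GG$. Thus Lemmas \ref{leafPatch}, \ref{bendPatch}, and \ref{zoomPatch} give
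\[
I_{\mathrm{root}}\geq\Phi^{-O(\eps)}w|\GG|\geq\Phi^{-O(\eps)}w|P|.
\]
A function that is admissible for the root has gradient $O(1)$ and constant term $O(\Phi)$. Hence $I_{\mathrm{root}}\lesssim\Phi\,\kappa(P)$. It follows that $\kappa(P)\geq\Phi^{-O(\eps)}wM$, which gives \eqref{lowerBd} after rescaling $\eps$.
\end{proof}

\section{Sets with no large subset in convex position}\label{examplesSec}
Our examples are built from dense sets of lower dimension. To put these in general position, we use a lifting in the style of Horton \cite{Ho}; related liftings appear in \cite{BD,KV}.

\begin{lem}\label{liftLem}
Let $Q\subset\RR^i$ be a finite set in general position. Then one can append an arbitrarily small last coordinate to each point of $Q$, so that the resulting set $Q'\subset\RR^{i+1}$ is in general position and satisfies $\kappa(Q')\leq2+2\kappa(Q)\lceil\log_2|Q|\rceil$.
\end{lem}

\begin{proof}
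Call a set a \emph{cup} if each of its points lies on a non-vertical hyperplane that passes strictly below the other points. Define \emph{caps} symmetrically. A set in convex position is the union of a cup and a cap. Among subsets of a lifted set in general position, the cups and caps do not change if we translate the heights, multiply them by a positive number, or perturb them slightly. It therefore suffices to find a lifting in general position in which each cup or cap has at most $1+\kappa(Q)\lceil\log_2|Q|\rceil$ points.

We use induction on $|Q|$. Split $Q$ into parts $Q_0,Q_1$ whose sizes differ by at most one, and let $z_0,z_1$ be suitable heights on these parts. For a small $\delta>0$, use the heights $\delta z_0$ on $Q_0$ and $1+\delta z_1$ on $Q_1$, perturbed into general position.

Suppose that a cup has a point above some $q_0\in Q_0$, and that its points above $Q_1$ project to a set $S$ with $|S|>\kappa(Q)$. By general position, some $q\in S$ is interior to the convex hull of $S\setminus\{q\}$. Hence $q$ is a convex combination of $q_0$ and the points of $S\setminus\{q\}$, in which the weight of $q_0$ is bounded below in terms of $Q$. If $\delta$ is small, then the same combination of the lifted points lies below the lift of $q$. This is impossible in a cup. Thus each cup either lies entirely above $Q_1$, or has at most $\kappa(Q)$ points above $Q_1$. The same holds for caps with $Q_0$ in place of $Q_1$, and this closes the induction.
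\end{proof}

Let $1\leq i\leq d$ and $b\geq1$. Take a set of $\lceil b^i\rceil$ points in $\RR^i$ from Theorem \ref{denseThm}, or an arithmetic progression if $i=1$. Scale it to have minimum distance $1$, and apply Lemma \ref{liftLem} $d-i$ times. We obtain a $1$-separated set $Q_{i,b}\subset\RR^d$ in general position, which has diameter $O(b)$, lies within distance $1/2$ of the subspace $\RR^i$, and satisfies
\begin{equation}\label{block}
|Q_{i,b}|\geq b^i,\qquad\kappa(Q_{i,b})\lesssim b^{\frac{i(i-1)}{i+1}}(\log2b)^d.
\end{equation}
A disjoint union of translates of $Q_{i,b}$ can be perturbed into general position without changing $\kappa$ for any of the translates.

\begin{lem}\label{upperLem}
Let $1\leq j\leq d-1$ and $\eps>0$. Suppose that $\Phi\geq 1$ and $\Phi^j\leq n\leq\Phi^{j+1}$, and let $M=n/\Phi$. Then there is a set $P\subset\RR^d$ of at least $n$ points in general position, with spread $\lesssim\Phi$, such that
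\[
\kappa(P)\lesssim\Phi^{\eps}\min\Big(M^{\frac{j+1}{j+2}},\ M\Phi^{-\frac{j-1}{j+1}}\Big).
\]
The constants depend only on $d$ and $\eps$.
\end{lem}

\begin{proof}
For the second term, take $\lceil n/\Phi^j\rceil$ translates of $Q_{j,\Phi}$, spaced at distance $2$ along the $(j+1)$-st coordinate axis, and perturb their union. The result has spread $O(\Phi)$. By \eqref{block}, it satisfies
\[
\kappa(P)\lesssim n\Phi^{-j}\,\Phi^{\frac{j(j-1)}{j+1}+\eps}=M\Phi^{-\frac{j-1}{j+1}+\eps}.
\]

For the first term, we arrange small blocks along a Cantor set. Let $R$ be a large integer, and cut the unit cube into $R^d$ subcubes of side $1/R$. We claim that one can select $R$ of them so that each slab of width $\sqrt d/R$ meets at most $C\log R$ selected subcubes, where $C=C(d)$. Indeed, within the unit cube, each such slab is contained in one of $R^{O(1)}$ fixed slabs of width $O(1/R)$. Each fixed slab meets $O(R^{d-1})$ subcubes. If we select subcubes independently with probability $2R^{1-d}$ and discard any surplus, then the claim follows from Chernoff's inequality and a union bound. Fix $R$ so large that $C\log R\leq R^\eps$.

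Let $b=M^{1/j}$, so that $1\leq b\leq\Phi$. Let $\ell\geq0$ be the least integer with $R^\ell b\geq\Phi$. Start with a cube of side $C'R^\ell b$, where $C'=C'(d)$ is large, and iterate the selected pattern $\ell$ times. In the middle third of each of the $R^\ell$ final cubes, place a translate of $Q_{j+1,b}$. Let $P$ be a small perturbation of the union. Then $|P|\geq R^\ell b^{j+1}\geq n$, and $P$ has spread $\lesssim\Phi$.

Let $S\subset P$ be in convex position, and choose an outer unit normal to its convex hull at each point of $S$. Split $S$ into $O(R^{d-1})$ classes, so that the normals in each class are within $1/R$ of a single unit vector $u$. Any two points $x,x'$ of such a class satisfy $|u\cdot(x-x')|\leq|x-x'|/R$. Hence the points of the class that lie in a cube of side $s$ are contained in a slab of width $\sqrt d\,s/R$. By induction on the level, each class meets at most $(C\log R)^\ell\lesssim\Phi^\eps$ of the final cubes. By \eqref{block},
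\[
|S|\lesssim\Phi^\eps\,\kappa(Q_{j+1,b})\lesssim\Phi^{2\eps}b^{\frac{j(j+1)}{j+2}}=\Phi^{2\eps}M^{\frac{j+1}{j+2}}.
\]
Replacing $\eps$ by $\eps/2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
Since $1/d<\gamma\leq1/j$, we have $j\leq d-1$. A set of spread at most $n^\gamma$ can be scaled to a $1$-separated subset of a ball of radius $n^\gamma$, so Theorem \ref{lowerThm} gives $c_d(n,n^\gamma)\geq n^{f(\gamma)-o(1)}$. For the upper bound, let $1/(j+1)<\gamma'<\gamma$, apply Lemma \ref{upperLem} with $\Phi=n^{\gamma'}$, and keep any $n$ of the points. For large $n$ this set has spread at most $n^\gamma$, so $c_d(n,n^\gamma)\lesssim n^{f(\gamma')+\eps}$. Letting $\gamma'\to\gamma$ and $\eps\to0$, we obtain \eqref{mainFormula}.
\end{proof}

\end{document}
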